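# Simulating Open Quantum Systems Using Arbitrary-Order Product Formulas on Any Interaction Graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct product formulas of arbitrary order for the Lindblad equation whose step size is governed by the interaction strength per site. Consider $N$ sites and $J=\mathrm{poly}(N)$ terms of bounded support, with strength at most $g$ at each site. For every fixed $k$, we simulate time $T$ to diamond-norm error $\epsilon$ with $\widetilde{\mathcal O}\big(JgT(NgT/\epsilon)^{1/k}\big)$ gates. We assume no geometry, no degree bound and no commutativity. This scaling was known for Hamiltonians and for finite-range lattice Lindbladians, but for general local Lindbladians only with $k\le2$. Each step consists of elementary Hamiltonian evolutions followed by an ancilla reset, with no postselection. Time-dependent generators need only be Lipschitz continuous.

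## I. Introduction

The Lindblad equation [1] describes Markovian noise in quantum devices and underlies dissipative algorithms for state preparation. Ding, Li and Lin [2] showed that it can be simulated to any order $k$ by evolving under a dilated Hamiltonian and discarding the ancillas. Their error after time $T$ is $\mathcal O(T\|\mathcal L\|_{\rm be}^{k+1}\Delta t^k)$, where $\|\mathcal L\|_{\rm be}=1+\|H\|+\sum_j\|V_j\|^2$.

For many-body systems, this construction has two costs. The norm $\|\mathcal L\|_{\rm be}$ grows with the number of sites $N$, which forces $\Delta t\lesssim1/N$. Moreover, for $J$ jump operators the dilated Hamiltonian has up to $(J+1)^{k+1}$ blocks.

Closed systems have neither problem. On any interaction graph, a $k$th-order Trotter formula needs $\mathcal O(N^{1/k})$ steps at fixed time, local strength and accuracy, and each step visits every term a constant number of times [3]. Splitting formulas beyond second order contain negative time steps [4,5], so they cannot be applied to dissipators.

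This paper obtains the closed-system scaling for open systems. The method has the following features:

1. The number of steps is $\mathcal O(gT(NgT/\epsilon)^{1/k})$, which saves a factor $N$ over the bound in [2].
2. Each step uses $\mathcal O(J)$ elementary Hamiltonians, each built from a single term of the Lindbladian.
3. The interaction graph is arbitrary, so all-to-all couplings and expanders are covered.
4. Each step is completely positive and trace preserving, and succeeds with probability one.
5. For time-dependent generators, the rate of change enters the cost only logarithmically.

The construction has three steps.

1. We write the Kraus operators of one time step as a block of a short product of nonunitary exponentials. Small registers at the sites keep track of time ordering.
2. We convert this block into a unitary product formula with universal coefficients.
3. We bound the error by comparing one step with two half steps. Only connected clusters of terms contribute.

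### A. Related works

In the block-encoding model, nearly linear dependence on time was obtained in [7,8], and optimal query complexity in [9–11]. For the systems considered here, these algorithms make on the order of $NgT$ queries. With unstructured coefficients, a standard block encoding costs $\widetilde{\mathcal O}(J)$ gates per query.

For finite-range lattices, Yu, Li, Cirac and Trivedi [12] constructed locally dilated Hamiltonians. Their first version reaches third order for commuting jump operators, and their revised version reports arbitrary order. Trivedi, Yu and Malz [13] obtained $\mathcal O(NT\,\mathrm{polylog}(NT/\epsilon))$ gates by extending the algorithm of Haah, Hastings, Kothari and Low [14]; see also [11,15,16]. That approach cuts space into blocks of logarithmic diameter. Such blocks contain polynomially many sites on an expander, and the entire system when couplings are all-to-all.

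The closest result without geometry is due to Wang et al. [6]. They proved commutator bounds giving $\mathcal O(\sqrt N)$ second-order steps, and used extrapolation to improve the precision of observable estimates. We know of no earlier bound with $N^{1/k}$ steps of cost $\widetilde{\mathcal O}(J)$, for arbitrary $k$, in this setting. The table compares costs for $g=1$, omitting logarithms.

| Method | Interactions | Cost |
|---|---|---|
| Dilated Hamiltonian [2] | any | $NT(NT/\epsilon)^{1/k}$ evolutions, each with up to $(J+1)^{k+1}$ blocks |
| Block encoding [7–10] | any | $JNT$ gates |
| Second-order splitting [6] | any graph | $JT(NT/\epsilon)^{1/2}$ gates |
| Spatial blocks [13] | finite-range lattice | $NT$ gates |
| **This work** | **any graph** | $JT(NT/\epsilon)^{1/k}$ **gates** |

Several of our tools are borrowed. The time-bin environment discretizes the Hudson–Parthasarathy dilation [17]. Storing only the positions of its excitations follows [7,18], and a local cutoff on their number appears in [13]. Time registers in superposition are used in Dyson-series algorithms [19]. Our layering of events is the Cartier–Foata normal form [20]. Step 2 is a Lie-algebraic relative of the order matching in [2] and of the Schrieffer–Wolff transformation [21], and it uses product formulas for commutators [22]. The remainder expansion in Step 3 follows [3].

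### B. Organization

Section II fixes the model, and Section III illustrates the idea at first order. Section IV states the main theorem and derives it from four lemmas. Section V gives examples, and Section VI discusses limitations. The lemmas are proved in Appendices A–D, and the circuits are given in Appendix E.

## II. Preliminaries

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_\diamond$ for the diamond norm. Unless stated otherwise, the constant $C$ and the constants in $\mathcal O(\cdot)$ depend only on the order $k$ and the locality $q$.

### A. Local Lindbladians

The system has $N$ finite-dimensional sites, and

$$
\mathcal L_t(\rho)=\sum_{j=1}^J\Big(-i[H_j(t),\rho]+V_j(t)\rho V_j(t)^\dagger-\tfrac12\{V_j(t)^\dagger V_j(t),\rho\}\Big).
$$

The operators $H_j$ and $V_j$ act on a nonempty set $S_j$ of at most $q$ sites. Either may vanish, and different terms may have the same support. Two terms *overlap* if their supports intersect. We assume there are numbers $w_j>0$, $g$ and $\kappa$ with

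$$
\|H_j(t)\|+\|V_j(t)\|^2\le w_j,\qquad
\max_i\sum_{j:\,i\in S_j}w_j\le g,\qquad
\|\mathcal L_t-\mathcal L_{t'}\|_\diamond\le\kappa|t-t'|.
\tag{1}
$$

The exact channel from time $t$ to time $t'$ is denoted by $\mathcal E(t',t)$.

### B. Time bins and events

Divide a step $[t_0,t_0+\Delta t]$ into $M$ bins of width $\delta=\Delta t/M$, with left endpoints $t_m$. The number $M$ is a power of two, and the cost will depend only on $\log M$.

An *event* is a triple $e=(j,m,\sigma)$, with support $S_j$ and *label* $(j,m)$. It is a *jump* if $\sigma=1$ and a *drift* if $\sigma=2$. Its operator is the contraction

$$
X_{(j,m,1)}=\frac{V_j(t_m)}{\sqrt{w_j}},\qquad
X_{(j,m,2)}=\frac{-iH_j(t_m)-\frac12V_j(t_m)^\dagger V_j(t_m)}{w_j}.
$$

A *window* $I$ is a set of consecutive bins. A *schedule* in $I$ is a set $E$ of events with bins in $I$, such that events in the same bin have disjoint supports. The *record space* of $I$ has an orthonormal basis $|R\rangle$, indexed by sets of labels with bins in $I$. Let $R(E)$ be the set of labels of the jumps in $E$, and define

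$$
W_I(x)=\sum_E\ \prod_{e=(j,m,\sigma)\in E}x^{2\sigma}(\delta w_j)^{\sigma/2}X_e\ \otimes|R(E)\rangle ,
\tag{2}
$$

with later bins on the left. Here $x$ is a real bookkeeping parameter with physical value $1$. The blocks of $W_I(1)$ are the Kraus operators of $|I|$ Euler-type steps. If $I$ consists of $I'$ followed by $I''$, then

$$
W_I=W_{I''}W_{I'}.
\tag{3}
$$

For order $k$, set

$$
K=2k+1,\qquad n=2K+1=4k+3 .
$$

For power series in $x$, the notation $A\equiv B$ means equality through degree $n$. For $A=\sum_lA_lx^l$ we put $\|A\|_*=\sum_{l\le n}\|A_l\|$, which is submultiplicative.

### C. Input model

Fix decompositions

$$
X_e=\frac12\sum_{\mu=1}^{s}Y_{e,\mu},
\tag{4}
$$

where the $Y_{e,\mu}$ are unitaries on $S_j$, and $s\le2\cdot4^q$ is even. One with $s=2$ always exists: write each singular value of $X_e$ as $(e^{i\varphi}+e^{-i\varphi})/2$. Let $G$ bound the number of one- and two-qubit gates needed to apply a controlled $Y_{(j,m,\sigma),\mu}$, with $m$ read from a register.

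For time-independent terms on qubits, $G=\mathcal O(1)$. For time-dependent terms on qubits, we can instead split each Pauli coefficient of $X_e$ into two phases. Then $G$ is the cost of computing and applying these phases. Rounding errors add over gates, so logarithmically many bits suffice.

## III. Illustration at first order

Take one time-independent term, and put $V_0=-iH-\frac12V^\dagger V$. Use an ancilla with two record states $|0\rangle,|1\rangle$ and two work states $|u\rangle,|v\rangle$. Let

$$
\begin{aligned}
P_1&=\Delta t^{1/4}\,V\otimes|u\rangle\langle0|, & Q_1&=\Delta t^{1/4}\,|1\rangle\langle u|,\\
P_2&=\Delta t^{1/2}\,V_0\otimes|v\rangle\langle0|, & Q_2&=\Delta t^{1/2}\,|0\rangle\langle v|.
\end{aligned}
$$

Each $P_\sigma$ applies an event and notes it in the work space. Then $Q_1$ turns the note of a jump into a record, while $Q_2$ erases the note of a drift. The component of $e^{Q_1+Q_2}e^{P_1+P_2}|0\rangle$ outside the work states is

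$$
(1+\Delta t\,V_0)\otimes|0\rangle+\sqrt{\Delta t}\,V\otimes|1\rangle ,
$$

which is the first-order Kraus form.

Extracting this component appears to need postselection. However, the commutators $B_\sigma=[Q_\sigma,P_\sigma]$ and their adjoints preserve the span of $|0\rangle$ and $|1\rangle$. On that span,

$$
(B_1-B_1^\dagger)+\tfrac12(B_2-B_2^\dagger)=
\begin{bmatrix}-i\Delta t\,H&-\sqrt{\Delta t}\,V^\dagger\\ \sqrt{\Delta t}\,V&0\end{bmatrix}.
$$

Up to the phase of $|1\rangle$, this generates the first-order scheme of [2]. Its exponential can be approximated by group commutators of unitaries generated by $P_\sigma$, $Q_\sigma$ and their adjoints.

The detour pays off at higher order. If $P$ and $Q$ are sums of $J$ local terms, a nested commutator may contain far more than $J$ products. Yet its exponential is approximated by a constant number of passes over the $J$ terms.

## IV. Main results

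**Theorem 1.** *Fix $k,q\ge1$, assume (1), and let $0<g\Delta t\le1$. Put*

$$
\ell=\log\frac{2J(1+\kappa/g^2)}{g\Delta t}.
$$

*For each $t_0$ there is a unitary $U=e^{-i\widetilde H_L}\cdots e^{-i\widetilde H_1}$, with $L=\mathcal O(J)$, acting on the system and $\mathcal O(\ell)$ ancilla qubits per site, such that the following hold.*

1. *Each $\widetilde H_l$ is built from one term $j$, and acts only on $S_j$ and the ancillas of those sites.*
2. *The channel $\Phi(\rho)=\mathrm{Tr}_A\big(U(\rho\otimes|0\rangle\langle0|)U^\dagger\big)$ satisfies*
$$
\|\Phi-\mathcal E(t_0+\Delta t,t_0)\|_\diamond\le CJ(g\Delta t)^{k+1}.
\tag{5}
$$
3. *$U$ can be implemented with $\mathcal O(J(\ell+G))$ one- and two-qubit gates. If each site meets at most $z$ terms, the depth is $\mathcal O(z(\ell+G))$.*

*If $J\le N^p$ for a positive integer $p$, then $U$ can be chosen so that (5) holds with $N$ in place of $J$. The constants then also depend on $p$.*

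**Corollary 2.** *Let $J\le N^p$, $gT\ge1$ and $0<\epsilon<1$. Then $\mathcal E(T,0)$ can be simulated to diamond-norm error $\epsilon$, without postselection, in*

$$
r=\mathcal O\big(gT\,(NgT/\epsilon)^{1/k}\big)
$$

*steps. The total number of gates is*

$$
\mathcal O\left(JgT\Big(\frac{NgT}{\epsilon}\Big)^{1/k}\Big(G+\log\frac{2NgT(1+\kappa/g^2)}{\epsilon}\Big)\right),
$$

*with constants depending only on $k$, $q$ and $p$.*

*Proof.* Errors of channels add under composition. With $\Delta t=T/r$, the total error is at most $CNr(gT/r)^{k+1}$. ∎

The number of steps agrees with the bound for $k$th-order Trotterization of local Hamiltonians [3].

Theorem 1 also covers the setting of [2]. Regard the whole system as one site, so that $g\le\|\mathcal L\|_{\rm be}$. Then (5) gives the global error $\mathcal O(JT\|\mathcal L\|_{\rm be}^{k+1}\Delta t^k)$. The dependence on $J$ is now explicit, and $\mathcal O(J)$ elementary Hamiltonians replace the $(J+1)^{k+1}$ blocks.

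### A. Overview of the main algorithm

We define a circuit for every window $I$. The algorithm uses only the window of all $M$ bins, and the shorter windows serve in the proof. Put

$$
\eta=(g|I|\delta)^{1/4}\le1,\qquad \pi_j=\frac{w_j}{g|I|}.
$$

Then, for every term $j$ and every site $i$,

$$
\eta^4\pi_j=\delta w_j,\qquad \sum_{m\in I}\ \sum_{j':\,i\in S_{j'}}\pi_{j'}\le1 .
\tag{6}
$$

**Registers.** The ancilla consists of the record space and a *work space*. A basis state of the work space is a tuple of *layers* $(E_1,\dots,E_K)$. Each layer is a set of events in $I$ with pairwise disjoint supports. We write $|0_{\rm w}\rangle$ for the state with empty layers, and $|0\rangle$ when the record is empty as well.

**Basic operators.** For $e=(j,m,\sigma)$ and $1\le h\le K$, define:

- $a_{h,e}$ inserts $e$ into $E_h$ if no event of $E_h$ overlaps $e$. Otherwise it gives zero.
- $\chi_{h,e}$ projects onto the states that meet two conditions. First, every event in $E_1,\dots,E_{h-1}$ that overlaps $e$ has a bin earlier than $m$. Second, if $h>1$, some event in $E_{h-1}$ overlaps $e$.
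- $b_{j,m}$ inserts $(j,m)$ into the record, provided it is absent and each site of $S_j$ afterwards meets at most $K$ records of $I$. Otherwise it gives zero.

Each operator inspects only events and records that meet $S_j$. Hence operators belonging to disjoint supports commute, as do their adjoints.

Physically, each site has one slot per layer and a sorted list of at most $K$ records. An event or record is written at every site of its support. This takes $\mathcal O(\log(2JM))$ qubits per site.

**Generators.** With $e=(j,m,\sigma)$ and $m\in I$, let

$$
\begin{aligned}
P_{h,\sigma}&=\eta^\sigma\sum_{j,m}\sqrt{\pi_j}\,X_e\,\chi_{h,e}\,a_{h,e},\\
Q_1&=\eta\sum_{h,j,m}b_{j,m}\,a_{h,(j,m,1)}^\dagger,\qquad
Q_2=\eta^2\sum_{h,j,m}\sqrt{\pi_j}\,a_{h,(j,m,2)}^\dagger .
\end{aligned}
\tag{7}
$$

We assign *degree* $\sigma$ to $P_{h,\sigma}$ and $Q_\sigma$. Each is a sum of $\mathcal O(J)$ *elementary terms*, which have one of the forms

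$$
\tfrac12\eta^\sigma\sqrt{\pi_j}\sum_m\big[\chi_{h,e}Y_{e,\mu}+(-1)^\mu(1-\chi_{h,e})\big]a_{h,e},
\tag{8a}
$$

$$
\eta^2\sqrt{\pi_j}\sum_m a_{h,(j,m,2)}^\dagger,
\tag{8b}
$$

$$
\eta\sum_m b_{j,m}\,\Pi_{j,m,\nu}\,a_{h,(j,m,1)}^\dagger .
\tag{8c}
$$

Here $1\le\nu\le K$, and $\Pi_{j,m,\nu}$ projects onto records containing exactly $\nu-1$ labels $(j,m')$ with $m'\in I$ and $m'<m$. The signs in (8a) cancel on summing over $\mu$, since $s$ is even.

An elementary term $B$ of degree $d$ is a multiple of a partial isometry, with $\|B\|\le\eta^d$ (Appendix E). An *elementary evolution* is a unitary

$$
e^{x^dA},\qquad A=\theta(\zeta B-\bar\zeta B^\dagger),\qquad \zeta\in\{1,i\},\quad \theta\in\mathbb R,\quad |\theta|\le C .
\tag{9}
$$

The Hamiltonians in Theorem 1 are the operators $\widetilde H=iA$.

> **Algorithm 1.**
> 1. From $k$ alone, compute the coefficients of the product formula in Lemma 4.
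> 2. Choose $M$ as in (13) below.
> 3. In each time step, apply the elementary evolutions (9) of that formula with $x=1$. Then reset all ancillas.

### B. Proof of the main theorem

**Step 1: Write the Kraus operators as a block of a product of exponentials.** Define

$$
\mathcal G(x)=e^{xQ_1+x^2Q_2}\;e^{xP_{K,1}+x^2P_{K,2}}\cdots e^{xP_{1,1}+x^2P_{1,2}} .
$$

The projectors $\chi_{h,e}$ ensure that each schedule with at most $K$ events is produced exactly once.

**Lemma 3.** *For every window $I$, we have $\langle0_{\rm w}|\mathcal G(x)|0\rangle\equiv W_I(x)$.*

The proof is in Appendix A. The number of exponentials in $\mathcal G$ is $K+1$, whatever the values of $J$ and $M$.

**Step 2: Convert the block into a unitary product formula.** Define the formal series

$$
\widehat W_I=W_I\,(W_I^\dagger W_I)^{-1/2}.
$$

**Lemma 4.** *For every window $I$ there is a product $U_I(x)$ of elementary evolutions, using each term $j$ at most $C$ times, such that*

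$$
U_I(x)|0\rangle\equiv\widehat W_I(x)\otimes|0_{\rm w}\rangle .
$$

*It consists of a bounded number of forward or backward passes over the elementary terms of the operators (7), listed in any fixed order. The coefficients of the passes depend only on $k$.*

The proof, in Appendix B, is constructive. Let $\Phi_I$ be the channel defined by the isometry $U_I(1)|0\rangle$, and let $\mathcal E_I$ be the exact channel over $I$.

**Step 3: Bound the error.** Agreement of Taylor coefficients is not enough, because the total strength $\Delta t\sum_jw_j$ can be large. The next lemma bounds the remainder with a single factor of $J$.

**Lemma 5.** *Let $I'$ and $I''$ be the first and second halves of $I$. Give the three windows separate work spaces, and identify the record space of $I$ with the tensor product of those of $I'$ and $I''$. Then $F=(U_{I''}U_{I'})^\dagger U_I$ satisfies*

$$
\big\|F(1)|0\rangle-|0\rangle\big\|\le CJ\eta^{n+1}+CJ^n\big\|F|0\rangle-|0\rangle\big\|_* ,
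$$

*where $\eta$ is the parameter of $I$.*

The proof is in Appendix C. The second term comes from the finite bin width and is controlled by the following lemma, proved in Appendix D.

**Lemma 6.** *For every window, $\|W_I\|_*$, $\|\widehat W_I\|_*$ and $\|U_I\|_*$ are at most $CJ^n$. There is a constant $C_0\ge1$ such that, if $M\ge C_0J^{2n+2}$, then*

$$
\|\widehat W_I-W_I\|_*\le CJ^{3n+2}|I|(g\delta)^2,
\tag{10}
$$

*and, for a single bin $m$,*

$$
\|\Phi_{\{m\}}-\mathcal E_{\{m\}}\|_\diamond\le CJ^{3n+2}(g\delta)^2+\kappa\delta^2 .
\tag{11}
$$

We now combine the lemmas. By (3) and Lemma 6,

$$
\|\widehat W_I-\widehat W_{I''}\widehat W_{I'}\|_*\le CJ^{4n+2}|I|(g\delta)^2 .
$$

Any product of $\mathcal O(J)$ elementary evolutions has $\|\cdot\|_*\le CJ^n$. Applying this to $(U_{I''}U_{I'})^\dagger$ and using Lemma 4 gives

$$
\|F|0\rangle-|0\rangle\|_*\le CJ^{5n+2}|I|(g\delta)^2 .
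$$

The circuits $U_{I'}$ and $U_{I''}$ use disjoint ancillas, so their product implements $\Phi_{I''}\Phi_{I'}$. The diamond distance between two channels is at most twice the distance between isometries that implement them. Since $n+1=4(k+1)$, Lemma 5 yields

$$
\|\Phi_I-\Phi_{I''}\Phi_{I'}\|_\diamond\le CJ(g|I|\delta)^{k+1}+CJ^{6n+2}|I|(g\delta)^2 .
\tag{12}
$$

Start from the full window and halve repeatedly. Level $l$ has $2^l$ windows of duration $2^{-l}\Delta t$. Sum (12) over all levels, and apply (11) to the $M$ single bins. This gives

$$
\|\Phi-\mathcal E(t_0+\Delta t,t_0)\|_\diamond
\le CJ(g\Delta t)^{k+1}\sum_{l\ge0}2^{-lk}
+C\Big(J^{6n+2}+\frac{\kappa}{g^2}\Big)(g\Delta t)^2\,\frac{1+\log_2M}{M}.
$$

Let $M$ be the least power of two with

$$
M\ge\Big[C_0\big(J^{6n+2}+\kappa/g^2\big)(g\Delta t)^{-k}\Big]^2 .
\tag{13}
$$

Then Lemma 6 applies and $\log M=\mathcal O(\ell)$. Since $1+\log_2M\le2\sqrt M$, the last term is $\mathcal O((g\Delta t)^{k+2})$. This proves (5). Statements 1 and 3 follow from Lemma 4 and Appendix E.

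Finally, suppose $J\le N^p$, and put $y=N(g\Delta t)^{k+1}$. Use the scheme of order $k'$, where $k'+1=p(k+1)$. If $y\le1$, its error is at most $Cy^p\le Cy$. If $y>1$, its error is at most $2\le2y$. This completes the proof of Theorem 1. ∎

## V. Examples

We take qubit sites, time-independent terms, $g=\mathcal O(1)$, $T\ge1$ and constant $\epsilon$.

### A. All-to-all interactions

Allow arbitrary Hamiltonian terms and jump operators on every pair of qubits, with $w_j=\mathcal O(1/N)$ and $J=\mathcal O(N^2)$. Corollary 2 gives $\widetilde{\mathcal O}(N^{2+1/k}T^{1+1/k})$ gates. The second-order bound is $\mathcal O(N^{5/2}T^{3/2})$, and standard block encodings give $\widetilde{\mathcal O}(N^3T)$.

In this example, the sum of $\|V_j\|$ at a site can grow like $\sqrt N$. It is therefore important that (1) involves only the squares $\|V_j\|^2$.

### B. Bounded-degree graphs

Suppose each qubit meets $\mathcal O(1)$ terms. This includes local dissipative dynamics on expanders and on the interaction graphs of quantum LDPC codes. We obtain $\widetilde{\mathcal O}((NT)^{1+1/k})$ gates and depth $\widetilde{\mathcal O}(T(NT)^{1/k})$. Every gate stays within the support of one term and its ancillas. The second-order bound is $\mathcal O((NT)^{3/2})$ gates.

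## VI. Discussion and conclusions

Local Lindbladians admit product formulas of every order with the same step count as local Hamiltonians, on any interaction graph. The order restriction of [4,5] does not apply, because all backward evolutions are unitary and take place before the ancillas are discarded.

The result has several limitations.

- It uses $\mathcal O(N\ell)$ ancillas, whereas [2] uses $\mathcal O(k\log(J+1))$.
- The constants have not been optimized and grow rapidly with $k$. The improvement is asymptotic, and we report no numerical tests.
- The dependence on precision is $\epsilon^{-1/k}$. Block-encoding methods remain preferable at exponentially small error, and [13] remains preferable on finite-range lattices.
- Each jump operator must have bounded support.

Natural next questions are whether polylogarithmic precision can be combined with the present dependence on $N$, and whether the method extends to collective jump operators.

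## References

[1] G. Lindblad, Commun. Math. Phys. **48**, 119 (1976); V. Gorini, A. Kossakowski and E. C. G. Sudarshan, J. Math. Phys. **17**, 821 (1976).

[2] Z. Ding, X. Li and L. Lin, *Simulating open quantum systems using Hamiltonian simulations*, arXiv:2311.15533.

[3] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe and S. Zhu, Phys. Rev. X **11**, 011020 (2021).

[4] Q. Sheng, IMA J. Numer. Anal. **9**, 199 (1989).

[5] M. Suzuki, J. Math. Phys. **32**, 400 (1991).

[6] X. Wang, S. Zhou, X. Wang, Y.-C. Zheng, S. Zhang and T. Li, *Lindbladian simulation with commutator bounds*, arXiv:2603.28602.

[7] R. Cleve and C. Wang, *Efficient quantum algorithms for simulating Lindblad evolution*, ICALP 2017.

[8] X. Li and C. Wang, *Simulating Markovian open quantum systems using higher-order series expansion*, ICALP 2023.

[9] C. Wang and C. Ye, *Query-optimal quantum simulation of Lindblad evolution*, arXiv:2609.17490.

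[10] B. Chen, M. Gao, X. Wang and S. Zhou, *Query-optimal and gate-efficient Lindbladian simulation*, arXiv:2609.18757.

[11] J. Kitchen, *Causal query compression for Lindblad dynamics*, arXiv:2609.31312.

[12] X.-H. Yu, H. Li, J. I. Cirac and R. Trivedi, *Product formulae for simulating open quantum lattice models*, arXiv:2509.02268.

[13] R. Trivedi, X. Yu and D. Malz, *Near-optimal quantum simulation of lattice Lindbladian dynamics*, arXiv:2609.36203.

[14] J. Haah, M. B. Hastings, R. Kothari and G. H. Low, arXiv:1801.03922.

[15] K. Mizuta, *Lattice Lindbladian simulation by patching and merging*, arXiv:2609.26372.

[16] Z. Shen, Y. Wu, X. Yuan and Y. Zhang, *Shallow quantum circuits for geometrically local Lindblad dynamics*, arXiv:2610.05362.

[17] R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. **93**, 301 (1984).

[18] D. W. Berry, R. Cleve and S. Gharibian, Quantum Inf. Comput. **14**, 1 (2014).

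[19] G. H. Low and N. Wiebe, arXiv:1805.00675; M. Kieferová, A. Scherer and D. W. Berry, Phys. Rev. A **99**, 042314 (2019).

[20] P. Cartier and D. Foata, Lecture Notes in Math. **85** (1969); G. X. Viennot, *Heaps of pieces I*, Lecture Notes in Math. **1234** (1986).

[21] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[22] A. M. Childs and N. Wiebe, *Product formulas for exponentials of commutators*, arXiv:1211.4945.

## Appendix A: Proof of Lemma 3

**Filling the layers.** The projector $\chi_{h,e}$ depends only on the layers below $h$. Hence the $h$th exponential fills layer $h$ with an arbitrary set of pairwise disjoint events, each satisfying $\chi_{h,e}=1$. A set of $l$ such events arises in $l!$ orders. Their operators commute, so this cancels the factor $1/l!$.

The $K$ exponentials therefore produce, once each, the tuples $(E_1,\dots,E_K)$ with these properties:

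- (a) Events in one layer have disjoint supports.
- (b) Of two overlapping events, the one in the higher layer has the later bin.
- (c) For $h>1$, each event in $E_h$ overlaps an event in $E_{h-1}$.

**Tuples correspond to schedules.** In a schedule, a *chain* is a sequence of events with increasing bins in which consecutive events overlap. The *height* of an event is the length of the longest chain ending at it.

Of two overlapping events, the later has greater height. The predecessor of an event in a longest chain has height exactly one less. Thus sorting a schedule by height gives layers satisfying (a)–(c).

Conversely, take layers satisfying (a)–(c). By (a) and (b), their events are distinct and form a schedule. An event in $E_h$ has height at least $h$, by (b) and (c). Its height is at most $h$, because the layer index increases along a chain. So the tuples correspond bijectively to the schedules of height at most $K$.

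Ordering by layers and ordering by bins agree on every overlapping pair. They therefore give the same product of system operators.

**Emptying the layers.** To contribute to $\langle0_{\rm w}|\mathcal G|0\rangle$, each event must be inserted and then removed, which gives a factor $x^{2\sigma}$. Schedules with more than $K$ events thus have degree at least $2K+2=n+1$, both here and in (2).

Consider a schedule $E$ with $l\le K$ events. Its height is at most $K$, its jumps have distinct labels, and the record capacity is never exceeded. All $l!$ removal orders contribute equally to $e^{xQ_1+x^2Q_2}$, and they leave the record $R(E)$.

By (6), a jump carries the scalar $x^2\eta^2\sqrt{\pi_j}=x^2\sqrt{\delta w_j}$. A drift carries $x^4\eta^4\pi_j=x^4\delta w_j$. These are the coefficients in (2). ∎

## Appendix B: Proof of Lemma 4

Let $\mathfrak f$ be the free complex Lie algebra on the symbols $P_{h,\sigma},Q_\sigma$ and their adjoints, graded by degree and truncated above degree $n$. It depends only on $k$. Replacing each symbol of degree $d$ by $x^d$ times its operator turns identities in $\exp\mathfrak f$ into identities modulo $x^{n+1}$. By the Baker–Campbell–Hausdorff formula, $\mathcal G$ comes from an element of $\exp\mathfrak f$.

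We use the following fact. Suppose a graded subalgebra of $\mathfrak f$ is a direct sum of three graded real subspaces. Then every element of its group can be written as $e^{Z_1}e^{Z_2}e^{Z_3}$, with $Z_i$ in the $i$th subspace.

To see this, suppose the factorization holds below degree $d$. The discrepancy in degree $d$ is a homogeneous Lie element. Adding its three components to $Z_1,Z_2,Z_3$ removes it and leaves lower degrees unchanged. Induction on $d$ proves the fact.

**Removing the postselection.** Give $P_{h,\sigma}$ *work charge* $+1$ and $Q_\sigma$ work charge $-1$. Adjoints have the opposite charge. The charge is the change in the number of events in the layers. Splitting $\mathfrak f$ by its sign gives

$$
\mathcal G\equiv e^{Z_+}e^{Z_0}e^{Z_-}.
$$

We have $Z_-|0_{\rm w}\rangle=0$ and $\langle0_{\rm w}|Z_+=0$, and $Z_0$ keeps the layers empty. Lemma 3 therefore implies

$$
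e^{Z_0}|0\rangle\equiv W_I\otimes|0_{\rm w}\rangle .
\tag{B1}
$$

**Restoring unitarity.** Give $Q_1$ *record charge* $+1$, its adjoint $-1$, and the other symbols $0$. Let $Y$ have work charge zero, and split it as $Y_++Y_0+Y_-$ by the sign of the record charge. Then

$$
Y=\Big(Y_+-Y_+^\dagger+\tfrac12(Y_0-Y_0^\dagger)\Big)+\tfrac12(Y_0+Y_0^\dagger)+\big(Y_-+Y_+^\dagger\big).
$$

The three parts are, respectively, anti-Hermitian, Hermitian with record charge zero, and of negative record charge. This is a direct sum decomposition of the subalgebra of work charge zero. Hence $e^{Z_0}=e^{\Omega}e^{S}e^{Z}$, with $\Omega$, $S$ and $Z$ of these three kinds.

Now $Z|0\rangle=0$. Also, $S$ preserves the ancilla state $|0\rangle$, and acts there as a Hermitian series $S_0(x)$ on the system. By (B1),

$$
W_I\otimes|0_{\rm w}\rangle\equiv e^\Omega|0\rangle\,e^{S_0}.
$$

Since $e^\Omega$ is unitary, $W_I^\dagger W_I\equiv e^{2S_0}$. It follows that

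$$
e^\Omega|0\rangle\equiv\widehat W_I\otimes|0_{\rm w}\rangle .
$$

**Splitting the exponential.** The elements $\zeta B-\bar\zeta B^\dagger$, with $B\in\{P_{h,\sigma},Q_\sigma\}$ and $\zeta\in\{1,i\}$, are anti-Hermitian and generate $\mathfrak f$ over $\mathbb C$. Their nested commutators therefore span its anti-Hermitian part over $\mathbb R$.

Take a real multiple of such a nested commutator, of degree $d$. Through degree $d$, its exponential equals an iterated group commutator of exponentials of the generators, with the multiple placed in the innermost argument.

Suppose a product of exponentials of generators agrees with $e^\Omega$ below degree $d$. The discrepancy in degree $d$ is an anti-Hermitian Lie element, so appending finitely many group commutators removes it. After $n$ rounds, $e^\Omega$ is a finite product of factors $\exp(\theta(\zeta B-\bar\zeta B^\dagger))$. The computation takes place in $\mathfrak f$, so these factors depend only on $k$.

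Finally, we use Suzuki's formulas [5]. For each $n$, they reproduce $\exp(y\sum_\alpha A_\alpha)$ through order $y^n$ by finitely many forward and backward passes over the summands. The number of passes and their real coefficients depend only on $n$. Applying such a formula to each factor, with the summands given by (8), produces $U_I(x)$. ∎

## Appendix C: Proof of Lemma 5

Write $F(x)=e^{x^{d_L}A_L}\cdots e^{x^{d_1}A_1}$. Each $A_l$ has the form (9), each term $j$ occurs at most $C$ times, and $L\le CJ$. Throughout, $\eta$ and $\pi_j$ refer to $I$. The half windows have parameters $2^{-1/4}\eta$ and $2\pi_j$, which changes only constants.

We restrict to the states in which each site meets at most $K$ records from each half. This subspace contains $|0\rangle$ and is invariant under every $A_l$. We call its ancilla basis states *configurations*. In a configuration, each site meets at most $3K$ events and $2K$ records.

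### 1. A bound on connected products

Call a product of the $A_l$ *connected* if the overlap graph of its factors is connected.

**Claim.** *Fix $l_0$ and $d\le n+2$. Let $Z$ be a linear combination, with coefficients bounded by $C$, of connected products that have total degree $d$ and contain $A_{l_0}$. Then $\|Z\|\le C\eta^d$.*

*Proof.* Expand each $A_l$ over $m$ and over the two parts of (9). We call the summands *moves*. A move has a label $\lambda=(j,m)$, and each label belongs to at most $C$ moves. A move sends a configuration to at most one configuration and applies an operator to the system.

Give a configuration $c$ the weight $u(c)=\prod\sqrt{\pi_j}$, where the product runs over all its events and records. Apart from a factor $C\eta^{d_l}$, the moves $c\to c'$ obey the following bounds.

| Move | Norm of system operator | $u(c')/u(c)$ | Product |
|---|---|---|---|
| Create an event | $\sqrt{\pi_j}$ | $\sqrt{\pi_j}$ | $\pi_j$ |
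| Delete an event | $\sqrt{\pi_j}$ | $1/\sqrt{\pi_j}$ | $1$ |
| Transfer between a layer and the record | $1$ | $1$ | $1$ |

Let $Z_{c'c}$ be the blocks of $Z$ in the configuration basis, and put

$$
\beta(Z)=\max_c\sum_{c'}\|Z_{c'c}\|\,\frac{u(c')}{u(c)} .
$$

The weighted Schur test gives $\|Z\|\le\sqrt{\beta(Z)\beta(Z^\dagger)}$. Since $Z^\dagger$ has the same form as $Z$, it suffices to show $\beta(Z)\le C\eta^d$.

Fix $c$. For a label $\lambda=(j,m)$, define

$$
\omega(\lambda)=\pi_j+\mathbf 1[\lambda\text{ occurs in }c].
$$

By (6), the sum of $\omega$ over the labels meeting any given site is at most $1+5K$.

Consider a sequence of moves that does not annihilate $c$. Each label in it either occurs in $c$ or is created by one of the moves. Since $\pi_j\le1$, its contribution to the weighted sum is at most

$$
C\eta^d\prod_\lambda\omega(\lambda),
$$

where the product runs over its distinct labels. A given set of labels arises from at most $C$ sequences.

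By connectedness, the distinct labels can be listed so that the first belongs to the term of $A_{l_0}$, and each later one overlaps an earlier one. There are at most $d$ labels. Given the earlier labels, each must meet a specified set of at most $qd$ sites. Summing over the labels from last to first gives a factor of at most $qd(1+5K)$ for each. Hence $\beta(Z)\le C\eta^d$. ∎

### 2. The Taylor remainder

Let $F_l=e^{x^{d_L}A_L}\cdots e^{x^{d_l}A_l}$ and $D_l=F_l^\dagger\,\partial_xF_l$. Then $D_{L+1}=0$, and

$$
D_l=e^{-x^{d_l}A_l}\,D_{l+1}\,e^{x^{d_l}A_l}+d_l\,x^{d_l-1}A_l .
\tag{C1}
$$

Let $D_{l,v}$ be the coefficient of $x^{v-1}$ in $D_l$, and let $\widetilde D_l=\sum_{v=1}^nx^{v-1}D_{l,v}$.

By (C1), $D_{l,v}$ is a sum of nested commutators $[A_{l_a},\dots,[A_{l_2},A_{l_1}]]$ of total degree $v$. The indices satisfy $l_1>l_2\ge\dots\ge l_a\ge l$, and the coefficients have modulus at most $2$. A nested commutator vanishes unless each new factor overlaps an earlier one. Hence only connected products occur.

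For anti-Hermitian $A$ and $0\le y\le1$, Taylor's theorem gives

$$
\Big\|e^{-yA}Ye^{yA}-\sum_{b<a}\frac{(-y)^b}{b!}\mathrm{ad}_A^bY\Big\|\le\|\mathrm{ad}_A^aY\| .
$$

Apply this with $A=A_l$, $y=x^{d_l}$ and $Y=D_{l+1,v}$, where $v\le n$. Take the least $a$ with $v+ad_l>n$. Then $a\ge1$, so $\mathrm{ad}_{A_l}^aY$ consists of connected products containing $A_l$. Their degree is $n+1$ or $n+2$. By the Claim, $\|\mathrm{ad}_{A_l}^aY\|\le C\eta^{n+1}$.

The retained terms, together with $d_lx^{d_l-1}A_l$, sum to $\widetilde D_l$. Unitary conjugation preserves the norm, so for $0\le x\le1$,

$$
\|D_l-\widetilde D_l\|\le\|D_{l+1}-\widetilde D_{l+1}\|+C\eta^{n+1}.
$$

Summing over $l$ gives $\|D_1-\widetilde D_1\|\le CJ\eta^{n+1}$. Since $\partial_xF=FD_1$ and $F$ is unitary,

$$
\big\|F(1)|0\rangle-|0\rangle\big\|\le\int_0^1\big\|D_1(x)|0\rangle\big\|\,dx
\le CJ\eta^{n+1}+\sum_{v=1}^n\big\|D_{1,v}|0\rangle\big\| .
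$$

Finally, $D_1|0\rangle=F^\dagger\,\partial_x(F|0\rangle-|0\rangle)$. The last sum is therefore at most $n\|F\|_*\,\|F|0\rangle-|0\rangle\|_*$. As $\|F\|_*\le CJ^n$, the lemma follows. ∎

## Appendix D: Proof of Lemma 6

**Norm bounds.** Elementary terms of degree $d$ have norm at most $\eta^d$. Consider $\mathcal G$, or any product of $\mathcal O(J)$ elementary evolutions. The norms of its coefficients are bounded by the coefficients of

$$
\exp\big(CJ(\eta x+\eta^2x^2)\big).
\tag{D1}
$$

Its $\|\cdot\|_*$ norm is thus at most $CJ^n$. Lemmas 3 and 4 transfer this bound to $W_I$ and $\widehat W_I$.

**One bin.** The assumption on $M$ implies $J^4g\delta\le1$. Write $W_m=W_{\{m\}}$. The expansion of $W_m^\dagger W_m$ runs over pairs of schedules with the same jumps. Each common jump, and each drift in either schedule, contributes a factor of at most $\delta w_j$ to the norm.

The expansion is therefore majorized by $\prod_j(1+\delta w_j)^3$. Its terms with $l$ such factors have total norm at most $(3Jg\delta)^l/l!$. The terms with $l=1$ cancel, because

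$$
\big(-iH_j-\tfrac12V_j^\dagger V_j\big)+\big(iH_j-\tfrac12V_j^\dagger V_j\big)+V_j^\dagger V_j=0 .
$$

Hence

$$
\|W_m^\dagger W_m-1\|_*\le C(Jg\delta)^2 .
\tag{D2}
$$

The same expansion applies to $\mathcal K_m(\rho)=\mathrm{Tr}_A\big(W_m(1)\rho W_m(1)^\dagger\big)$. There the terms with $l=1$ sum to $\delta\mathcal L_{t_m}(\rho)$, so

$$
\|\mathcal K_m-\mathrm{id}-\delta\mathcal L_{t_m}\|_\diamond\le C(Jg\delta)^2 .
\tag{D3}
$$

**Proof of (10).** Let $I_{<m}$ be the part of $I$ before bin $m$. By (3),

$$
W_I^\dagger W_I-1=\sum_{m\in I}W_{I_{<m}}^\dagger\big(W_m^\dagger W_m-1\big)W_{I_{<m}} .
$$

With (D2), this gives

$$
\gamma:=\|W_I^\dagger W_I-1\|_*\le CJ^{2n+2}|I|(g\delta)^2\le CJ^{2n+2}/M .
$$

Choose $C_0$ so that $\gamma\le1/2$. The binomial series then gives

$$
\|(W_I^\dagger W_I)^{-1/2}-1\|_*\le(1-\gamma)^{-1/2}-1\le\gamma .
$$

Multiplying by $\|W_I\|_*\le CJ^n$ proves (10).

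**Proof of (11).** For a single bin, $\eta=(g\delta)^{1/4}$ and $J\eta\le1$. The series $U_{\{m\}}$ is majorized by (D1), and $W_m$ is majorized by $\exp(J\eta^2x^2+J\eta^4x^4)$. At $x=1$, their terms of degree above $n\ge7$ have total norm at most $C(J\eta)^8=CJ^8(g\delta)^2$.

Lemma 4 and (10) control the remaining terms, so

$$
\big\|U_{\{m\}}(1)|0\rangle-W_m(1)\otimes|0_{\rm w}\rangle\big\|\le CJ^{3n+2}(g\delta)^2 .
$$

Since $\|W_m(1)\|\le C$, a bound of the same form holds for $\|\Phi_{\{m\}}-\mathcal K_m\|_\diamond$.

Finally, $\|\mathcal L_t\|_\diamond\le2Jg$. The Dyson expansion and (1) give

$$
\|\mathcal E_{\{m\}}-\mathrm{id}-\delta\mathcal L_{t_m}\|_\diamond\le C(Jg\delta)^2+\kappa\delta^2 .
$$

Together with (D3), this proves (11). ∎

## Appendix E: Circuits for the elementary evolutions

Encode an empty slot by zeros, and an occupied slot by a flag bit $1$ followed by $(j,m,\sigma)$. The circuits below need only be correct on valid encodings, whose span they preserve. Each uses $\mathcal O(\ell)$ scratch qubits at one site of $S_j$ and returns them to zero.

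**Terms (8b).** On the slots of layer $h$ at the sites of $S_j$,

$$
|I|^{-1/2}\sum_ma_{h,(j,m,\sigma)}=|\phi\rangle\langle0|,\qquad
|\phi\rangle=|I|^{-1/2}\sum_m|1,j,m,\sigma\rangle^{\otimes|S_j|}.
$$

Thus (8b) equals $\eta^2\sqrt{w_j/g}\,|0\rangle\langle\phi|$, and its evolution is a rotation in the span of $|0\rangle$ and $|\phi\rangle$.

Controlled on the flag of the first site, $\mathcal O(\ell)$ Hadamard, NOT and CNOT gates map $|10\cdots0\rangle$ to $|\phi\rangle$. This circuit fixes $|0\rangle$. Use it to conjugate a rotation of that flag, controlled on all other slot bits being zero. The total cost is $\mathcal O(\ell)$.

**Terms (8a).** Let $\mathcal Y$ apply the unitary in square brackets in (8a) when the slots hold $e=(j,m,\sigma)$, and act as the identity otherwise. Then (8a) equals

$$
\tfrac12\eta^\sigma\sqrt{w_j/g}\;\mathcal Y\,|\phi\rangle\langle0|\,\mathcal Y^\dagger .
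$$

Its evolution is a rotation of the preceding kind, conjugated by $\mathcal Y$. Computing $\chi_{h,e}$ takes $\mathcal O(qK)$ comparisons of $\mathcal O(\ell)$-bit words. The cost is $\mathcal O(\ell+G)$.

**Terms (8c).** Write the term as $\eta B$. The operator $B$ maps basis states to basis states or to zero. It is injective on its domain, because the transferred label is the $\nu$th record of term $j$ in the output. Its domain and range are disjoint, because the slots are occupied before the transfer and empty afterwards. In particular, $B$ is a partial isometry.

Let $\tau$ exchange each state of the domain with its image and fix all other states. Both $\tau$ and membership in the domain or range are computed by a constant number of comparisons and copies of $\mathcal O(\ell)$-bit words. Since $\tau^2=1$, it can be applied in place:

$$
|c,0\rangle\mapsto|c,\tau c\rangle\mapsto|\tau c,c\rangle\mapsto|\tau c,0\rangle .
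$$

Two controlled uses of $\tau$ and a constant number of one-qubit gates implement $e^{i\theta\eta\tau}$ by phase kickback. Conditioning on membership in the domain or range gives $e^{i\theta\eta(B+B^\dagger)}$. Conjugating by the phase $-i\zeta$ on the empty flag then gives $e^{\theta\eta(\zeta B-\bar\zeta B^\dagger)}$. The cost is $\mathcal O(\ell)$.

**Total cost.** Each circuit touches only $S_j$ and its ancillas, and Lemma 4 uses $\mathcal O(J)$ of them. This gives $\mathcal O(J(\ell+G))$ gates.

If each site meets at most $z$ terms, a greedy coloring divides the terms into at most $qz$ classes with disjoint supports. Ordering each pass by color gives depth $\mathcal O(z(\ell+G))$. ∎
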